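# Hyperbolic volume can exceed 2π times the logarithm of the Khovanov rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Champanerkar, Kofman and Purcell conjectured that every hyperbolic knot satisfies vol(K) < 2π log rank $\widetilde{Kh}(K)$. We disprove this, and show that the inequality fails even with 7.17 in place of 2π. We adapt the winding-number filtration of Droz and Wagner to bound Khovanov homology by the partition function of a six-vertex model. We then apply the bound to nets tied with twisted reef knots.

## 1. Introduction

Dunfield observed experimentally that the volume of an alternating knot tracks the logarithm of its determinant. Khovanov [Kh] observed a similar correlation with the rank of his homology. Champanerkar, Kofman and Purcell made this precise.

**Conjecture** [CKP, Conjecture 1.14]. For every hyperbolic knot $K$,
$$\operatorname{vol}(K)<2\pi\log\operatorname{rank}\widetilde{Kh}(K),$$
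where $\widetilde{Kh}$ is reduced Khovanov homology.

**Previous results.** For alternating knots the rank equals the determinant, and the statement is the Vol-Det Conjecture.

- The conjecture was checked for alternating knots through 16 crossings and non-alternating knots through 15 crossings [CKP].
- It was proved for two-bridge knots, alternating 3-braids and highly twisted alternating knots by Burton [Bu], with improvements by Egorov and Vesnin [EV]. Further alternating families were treated by Champanerkar, Kofman and Lalín [CKL].
- No constant smaller than $2\pi$ can work [CKP, Corollary 1.11]. To my knowledge, $2\pi$ was the best lower bound for $\sup_K \operatorname{vol}(K)/\log\operatorname{rank}\widetilde{Kh}(K)$.

**New results.** Write $Kh$ for unreduced Khovanov homology over $\mathbb F=\mathbb Z/2$. Its dimension is twice that of $\widetilde{Kh}(K;\mathbb F)$ [Sh], so it exceeds $\operatorname{rank}\widetilde{Kh}(K)$.

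**Theorem 1.** There are hyperbolic knots $K$ of arbitrarily large volume with
$$\operatorname{vol}(K)>7.17\,\log\dim Kh(K).$$

Thus the conjecture is false, and no additive constant repairs it. Dowlin's inequality $\operatorname{rank}\widehat{HFK}\le\operatorname{rank}\widetilde{Kh}$ [Do] gives the same conclusion for knot Floer homology.

A variant of the construction gives a smaller constant within a more special class.

**Theorem 2.** There are hyperbolic arborescent ribbon knots $K$ of arbitrarily large volume with $\operatorname{vol}(K)>6.66\log\dim Kh(K)$.

**Method.** Droz and Wagner [DW] regard Khovanov generators as oriented circles and filter by winding numbers about all regions of the diagram. The filtration-preserving part of the differential is then local at each crossing. They use this to reduce the complex to Bigelow's generators.

We apply their filtration to whole tangles as well as to single crossings. This bounds $\dim Kh$ by a six-vertex partition function, in the spirit of the Baxter–Kelland–Wu correspondence [BKW]. We then use a tangle whose vertex weights do not change when two of its ends are twisted, although the twisting adds volume. Such insensitivity of Khovanov homology to twisting is known from Wang [Wa] and Kotelskiy–Lidman–Moore–Watson–Zibrowius [KLMWZ]. We prove the case we need directly.

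## 2. The winding-number bound

### Conventions

Tangles have four ends, NW, NE, SE and SW. Let $I$ be the crossingless tangle with two vertical arcs, and $E$ the one with two horizontal arcs. We write $X+Y$ for horizontal composition and $XY$ for $X$ stacked above $Y$. The closure $\operatorname{Num}(X)$ joins NW to NE and SW to SE. The closure $\operatorname{Den}(X)$ joins NW to SW and NE to SE.

We use Bar-Natan's complexes $[X]$ of dotted cobordisms over $\mathbb F$, with Frobenius algebra $A=\mathbb F[x]/(x^2)$ [BN1, BN2]. These respect planar composition and are invariant up to homotopy. We ignore quantum gradings and homological shifts of direct summands.

Let $s$ denote either saddle $I\to E$ or $E\to I$. Let $\delta:E\to E$ be the sum of a dot on the top arc and a dot on the bottom arc. Call a bounded complex *elementary* if its terms are finite sums of copies of $I$ and $E$, and each matrix entry of its differential is $0$, $s$ or $\delta$.

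Let $C$ be elementary, and let $o$ be an orientation (in or out) of each of the four ends. Define a complex $C(o)$ of vector spaces as follows.

- Its basis consists of the summands of $C$ whose two arcs can be oriented compatibly with $o$.
- An entry $s$ becomes $1$ if, in its source, the strip between the two arcs lies to the right of both arcs.
- Every other entry becomes $0$.

Put $w_C(o)=\dim H(C(o))$.

**Proposition 3.** Let a diagram of a link $L$ consist of tangles $T_v$ in disjoint discs of the plane, joined by disjoint arcs called *edges*. Suppose each $[T_v]$ is homotopy equivalent to an elementary complex $C_v$. Then
$$\dim Kh(L)\le\sum_o\prod_v w_{C_v}(o),$$
where $o$ runs over all orientations of the edges.

*Proof.* The planar composite of the $C_v$ computes $Kh(L)$. A basis element consists of a summand of each $C_v$ and a label $1$ or $x$ on each resulting circle. Orient circles labelled $1$ counterclockwise (sign $+$) and circles labelled $x$ clockwise (sign $-$).

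Mark a point in each component of the complement of the discs and edges. A basis element has a total winding number about each marked point. These numbers determine the orientations of the edges, and conversely.

We claim that no term of the differential increases any of these numbers. A nonzero dot map changes a circle from $+$ to $-$. It therefore lowers the winding number at each marked point inside that circle, and there is at least one such point.

A saddle relates one circle, of sign $e$, to two circles $\gamma_1,\gamma_2$, of signs $(e_1,e_2)$. Its nonzero terms are
$$(+,+)\to+,\qquad(+,-)\to-,\qquad(-,+)\to-,$$
$$+\to(+,-),\qquad+\to(-,+),\qquad-\to(-,-).$$
Two zones are affected, and each contains a marked point. The contributions to the winding numbers in these zones are as follows.

| Position | Zones | Two circles | One circle |
|---|---|---|---|
| not nested | inside $\gamma_1$; inside $\gamma_2$ | $(e_1,e_2)$ | $(e,e)$ |
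| $\gamma_2$ inside $\gamma_1$ | between them; inside $\gamma_2$ | $(e_1,e_1+e_2)$ | $(e,0)$ |

Substitution shows that neither coordinate ever increases. Both are preserved in exactly four cases:

- $(+,+)\to+$ and $-\to(-,-)$, when the circles are not nested;
- $(-,+)\to-$ and $+\to(+,-)$, when they are nested.

These are exactly the four ways in which the strip at the saddle can lie to the right of both source arcs.

Filter the complex by the sum of the winding numbers. By the above, the associated graded complex is $\bigoplus_o\bigotimes_v C_v(o)$. Its homology has dimension at least $\dim Kh(L)$, and the Künneth formula completes the proof. ∎

Only the six orientations with two ends in and two out can have nonzero weight. Two of them are compatible only with $E$, and two only with $I$. The remaining two *alternate* in and out around the disc and are compatible with both. For an alternating orientation, exactly one of the saddles $I\to E$ and $E\to I$ becomes $1$.

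**A single crossing.** Its complex is one saddle. So the four orientations in which both strands pass straight through have weight $1$. In the two alternating orientations both strands reverse direction at the crossing. One of these has weight $2$ and the other has weight $0$. This recovers the forbidden orientation of [DW].

## 3. The twisted reef tangle

Let $\sigma$ be the crossing with $[\sigma]=(I\xrightarrow{s}E)$. Define
$$R=\sigma^3+\sigma^{-3},\qquad R_n=R\,\sigma^{2n}\quad(n\ge0).$$
The tangle $R$ is the reef knot. Each $R_n$ has no closed component and connects its ends as $E$ does. Let
$$S=\big(I\xrightarrow{s}E\xrightarrow{\delta}E\xrightarrow{\delta}E\xrightarrow{\delta}E\xrightarrow{s}I\big).$$

**Lemma 4.** For every $n\ge 0$, we have $[R_n]\simeq E\oplus S\oplus S$.

*Proof.* We first treat $n=0$. The standard complexes of two-strand twists are
$$[\sigma^3]\simeq(I\xrightarrow{s}E\xrightarrow{\delta}E\xrightarrow{\delta}E),\qquad
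[\sigma^{-3}]\simeq(E\xrightarrow{\delta}E\xrightarrow{\delta}E\xrightarrow{s}I).$$
Index their terms by $i,j\in\{0,1,2,3\}$ respectively, and form the horizontal composite. The term $(i,j)$ is $E$ if $i\ge1$ and $j\le2$. The term $(0,3)$ is $I$ together with a circle. The other six terms are $I$. The maps among these six vanish, because the two dots of $\delta$ then lie on the same arc.

Deloop $(0,3)$ as $I_1\oplus I_x$. The components $(0,2)\to I_x$ and $I_1\to(1,3)$ are identities. No other arrow enters $I_x$ or leaves $I_1$. Gaussian elimination therefore removes these four objects without creating new arrows.

Identify the nine copies of $E$ with $E\otimes\mathbb F[u,v]/(u^3,v^3)$, where $(i,j)$ corresponds to $u^{i-1}v^j$. The differential among them is $\delta\otimes(u+v)$. Four copies of $I$ remain. Two map by $s$ to $E\otimes1$ and $E\otimes v$. The other two receive $s$ times the coefficient of $uv^2$ and of $u^2v^2$, respectively.

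Multiplication by $u+v$ has the Jordan basis
$$1\mapsto u+v\mapsto u^2+v^2\mapsto u^2v+uv^2\mapsto0,$$
$$v\mapsto uv+v^2\mapsto u^2v\mapsto u^2v^2\mapsto0,$$
$$u^2+uv+v^2\mapsto0.$$
The monomial $uv^2$ occurs only in the last vector of the first chain, and $u^2v^2$ only in the last vector of the second. In this basis the complex is $S\oplus S\oplus E$.

Next we show that $SE$ is contractible. It has the form
$$E\to E\otimes A\to E\otimes A\to E\otimes A\to E\otimes A\to E.$$
Let $t$ be the dot on the top arc. In each middle term use the basis $1$ and $y=x+t\cdot1$. The first map is the inclusion of the $y$-summand. Each middle map sends $1\mapsto y$ and $y\mapsto0$. The last map sends $1\mapsto1$ and $y\mapsto0$. So $SE$ is a direct sum of five cones of isomorphisms.

It follows that $S\sigma=\operatorname{Cone}(S\to SE)\simeq S$. Also $E\sigma\simeq E$ by a Reidemeister I move. Induction on the number of crossings proves the lemma. ∎

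For an orientation compatible only with $E$, the complex $S(o)$ has four generators and zero differential. For one compatible only with $I$, it has two generators and zero differential. For an alternating orientation it has six generators and exactly one nonzero arrow. Hence, **for every $n$**, the weights of $R_n$ are:

| Orientation | only $E$ | only $I$ | alternating |
|---|---|---|---|
| Weight | $a=9$ | $b=4$ | $c=9$ |

## 4. The knots and their Khovanov homology

Place a copy of $R_n$ at each vertex of a square grid with $N$ rows and $M$ columns. Turn each copy by $45^\circ$, so that its ends NW, NE, SE, SW point west, north, east, south.

Close up every row and every column by parallel return arcs. Draw these so that each row return arc passes once over each column return arc, with no other new crossings. This is the grid wrapped around the standard Heegaard torus of $S^3$. Call the resulting link $K(M,N,n)$.

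Each tangle connects west to north and south to east. So the strands are staircases in direction $(1,1)$, and there are $\gcd(M,N)$ components. We take $M$ and $N$ coprime, so that $K(M,N,n)$ is a knot.

The weights above are the usual six-vertex weights $(a,b,c)=(9,4,9)$ on this grid. Let $V_N$ be the $2^N\times2^N$ transfer matrix of one column with periodic boundary conditions. Let $\Lambda_N$ be its spectral radius.

**Proposition 5.** For fixed $N$,
$$\limsup_{M\to\infty}\frac1M\log\sup_n\dim Kh(K(M,N,n))\le\log\Lambda_N.$$

*Proof.* Apply Proposition 3, with one disc for each $R_n$ and one for each of the $MN$ crossings of the return arcs.

Consider an orientation of nonzero weight. The crossings along a row return arc are parallel copies of one another, so the same alternating orientation is forbidden at each. Thus the reversals along this arc are all sinks or all sources. Sinks and sources must alternate along an arc, so there is at most one reversal. This is the argument of [DW, Section 2].

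The row return arcs therefore have at most $(2M+2)^N$ admissible orientations. Fix one. The product of the crossing weights is at most $2^N$.

A column return arc reverses exactly where the row return arc above it does, so it has two admissible orientations. Sum over these and over the vertical edges in its column. The result is $V_N$ if the number of reversals is even. If that number is odd, the result is the antiperiodic transfer matrix $V_N'$. The odd case occurs for at most $N$ columns.

The sum over the remaining edges is an entry of the product $P$ of these $M$ matrices. Hence
$$\dim Kh(K(M,N,n))\le(4M+4)^N\max_P\|P\|,$$
where $P$ has at most $N$ factors $V_N'$ and all other factors are $V_N$.

For $\rho>\Lambda_N$ there is a constant $C$ with $\|V_N^m\|\le C\rho^m$ for all $m$. So $\|P\|\le C'\rho^M$, with $C'$ independent of $M$ and $n$. Let $\rho$ decrease to $\Lambda_N$. ∎

**An elementary estimate.** Regard the weights at one vertex as a matrix from the west and south edges to the east and north edges. Up to permutations it is
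$$(9)\oplus\begin{pmatrix}9&4\\4&9\end{pmatrix}\oplus(9),$$
which has operator norm $13$. The matrix $V_N$ is the sum of two blocks of a product of $N$ such operators. Therefore
$$\Lambda_N\le2\cdot13^N.\tag{1}$$
This already suffices to disprove the conjecture. The constant $7.17$ requires the exact free energy.

**Lemma 6.** As $N\to\infty$ through even integers, $\frac1N\log\Lambda_N$ tends to a limit $f<2.4363$.

*Proof.* We use the Lieb–Sutherland formula, proved rigorously in [DKKMT, Theorem 1]. If $a\ge b$ and $a:b:c=\sin(\zeta-\eta):\sin\eta:\sin\zeta$ with $0<\eta<\zeta<\pi$, the limit is
$$f=\log b+\int_0^\infty\frac{\sinh(2(\zeta-\eta)t)\,\sinh((\pi-\zeta)t)}{t\cosh(\zeta t)\sinh(\pi t)}\,dt.$$
Substitute $\sinh(2(\zeta-\eta)t)=\sinh(2\eta t)+2\cosh(\zeta t)\sinh((\zeta-2\eta)t)$. The second summand contributes $\log(a/b)$, by the classical integral
$$\int_0^\infty\frac{2\sinh\alpha t\,\sinh\beta t}{t\sinh\pi t}\,dt=\log\frac{\cos\frac{\alpha-\beta}2}{\cos\frac{\alpha+\beta}2}\qquad(|\alpha|+|\beta|<\pi).$$
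Our weights have $\zeta=\frac\pi2+\varepsilon$ and $\eta=2\varepsilon$, where $\varepsilon=\arcsin\frac29=0.22409\ldots$. Thus $f=\log9+J$, where
$$J=\int_0^\infty\frac{\sinh(4\varepsilon t)\,\sinh((\frac\pi2-\varepsilon)t)}{t\cosh((\frac\pi2+\varepsilon)t)\sinh(\pi t)}\,dt.$$

Put $\kappa=(\pi+\varepsilon)/2$. Convexity of $\sinh$, convexity of $\log\cosh$, and comparison of power series give, for $t,z\ge0$,
$$\sinh((\tfrac\pi2-\varepsilon)t)\le(1-\tfrac{2\varepsilon}\pi)\sinh\tfrac{\pi t}2,$$
$$\cosh\tfrac{\pi t}2\,\cosh((\tfrac\pi2+\varepsilon)t)\ge\cosh^2\kappa t,\qquad \sinh z\le\tfrac z3(2+\cosh z).$$
Using $\sinh\pi t=2\sinh\frac{\pi t}2\cosh\frac{\pi t}2$, we obtain
$$J\le\Big(1-\frac{2\varepsilon}\pi\Big)\frac{2\varepsilon}3\int_0^\infty\frac{2+\cosh4\varepsilon t}{\cosh^2\kappa t}\,dt
=\Big(1-\frac{2\varepsilon}\pi\Big)\frac{2\varepsilon}{3\kappa}\Big(2+\frac \theta{\sin \theta}\Big),$$
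where $\theta=2\pi\varepsilon/\kappa=0.8366\ldots$. The three factors are less than $0.858$, $0.0888$ and $3.13$. So $J<0.239$. Since $\log9<2.1973$, the lemma follows. ∎

## 5. Volume

Let $v_3=1.01494\ldots$ and $v_8=3.66386\ldots$ be the volumes of the regular ideal tetrahedron and octahedron. Hyperbolic manifolds below are orientable, complete and of finite volume. We use four published results.

**(A) Adams [Ad].** An embedded incompressible thrice-punctured sphere in a hyperbolic 3-manifold is isotopic to a totally geodesic one. Cutting hyperbolic manifolds along such spheres and regluing them gives a hyperbolic manifold of the same total volume. This applies in particular to discs that are bounded by a link component and punctured twice by the link.

**(B) Miyamoto [Mi].** A hyperbolic 3-manifold $W$ with totally geodesic boundary has $\operatorname{vol}(W)\ge\frac{v_8}2|\chi(\partial W)|$.

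**(C) Bonahon–Siebenmann; see [FG, Theorem 1.5].** A prime arborescent link is hyperbolic unless one of the following holds:

1. it bounds a single unknotted band;
2. it has two isotopic components, each bounding a twice-punctured disc;
3. up to reflection it is a pretzel link $P(p,q,r,-1)$ with $p,q,r\ge2$ and $\frac1p+\frac1q+\frac1r\ge1$.

**(D) Futer–Kalfagianni–Purcell [FKP, Theorem 1.1].** Fill some cusps of a hyperbolic manifold $X$ along slopes of length at least $\ell>2\pi$, measured on disjoint horoball neighbourhoods. The result is hyperbolic, with volume at least $(1-(2\pi/\ell)^2)^{3/2}\operatorname{vol}(X)$.

Let $O=\sigma^2+\sigma^{-2}$. This is the tangle $I$ together with a ring encircling both strands. The ring bounds a twice-punctured disc $D$. Put $R^\circ=RO$. Surgery on the ring with slope $\pm1/n$, for the appropriate sign, turns $R^\circ$ into $R_n$.

**Lemma 7.** The link $L_1=\operatorname{Den}(R^\circ)$ is hyperbolic, with volume at least $2v_8$.

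*Proof.* It is a pretzel link with four columns, having $3$, $-3$, $\pm2$ and $\mp2$ half-twists. Its double branched cover is Seifert fibred over $S^2$ with four exceptional fibres, hence irreducible. So $L_1$ is prime.

Its two components are a square knot and an unknot. For a two-component link in the first two families of (C), the components are isotopic. In the third family, each component of a two-component link is trivial or a $(2,k)$ torus knot. So $L_1$ is hyperbolic.

Reflection in the sphere perpendicular to the page and lying between $\sigma^3$ and $\sigma^{-3}$ preserves $L_1$. This sphere meets each component twice. By Mostow–Prasad rigidity, the resulting four-punctured sphere may be taken totally geodesic. It cuts the complement into two pieces, and each has volume at least $v_8$ by (B). ∎

For a tangle $T$, let $X(T)$ be the complement in $T^2\times(-1,1)$ of the link formed by placing $T$ at the single vertex of the grid on $\mathbb R^2/\mathbb Z^2$, as in Section 4.

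**Lemma 8.** The manifold $X(R^\circ)$ is hyperbolic, with volume at least $10v_3+2v_8>17.477$.

*Proof.* We first compute the geometry of $X(O)$, following Agol and D. Thurston [La, Appendix]. Put the strands in $T^2\times\{0\}$ and the ring perpendicular to this torus. Cut along $D$ and along $T^2\times\{0\}$.

We get two mirror-image pieces. Each is $T^2\times[0,1)$ with an ideal cell structure on its boundary. There are three ideal vertices, from the ring and the two grid edges. There are two triangular faces, from the two sides of half of $D$. There is one hexagonal face, from the projection torus. The lift of this cell structure to the plane is the trihexagonal tiling.

To realize a piece, draw the regular trihexagonal tiling on the boundary of upper half-space. Take the region above the hemispheres bounded by the circumcircles of the tiles, modulo translations. Its dihedral angles are $\frac\pi3+\frac\pi6=\frac\pi2$.

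The cone from $\infty$ over each triangle has volume $v_3$. The cone over the hexagon has volume $6\,\mathrm{Л}(\pi/6)=3v_3$, where Л is the Lobachevsky function. So a piece has volume $5v_3$.

Doubling along the hexagon gives a hyperbolic manifold whose boundary consists of two totally geodesic thrice-punctured spheres. Gluing these as in (A) gives $X(O)$, of volume $10v_3$.

Now cut both $X(O)$ and $S^3\setminus L_1$ along their discs $D$, and glue them to each other. This inserts $R$ next to the ring, so the result is $X(R^\circ)$. Apply (A) and Lemma 7. ∎

**Proposition 9.** There is $n_0$ such that, for all $M,N,n\ge n_0$ with $M,N$ coprime, the knot $K(M,N,n)$ is hyperbolic and has volume greater than $17.475\,MN$.

*Proof.* Fix disjoint horoball neighbourhoods of the cusps of $X(R^\circ)$. Lift them to the degree $MN$ cover given by $M\mathbb Z\times N\mathbb Z\subset\mathbb Z^2$.

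The complement of $K(M,N,n)$ is obtained from this cover by two kinds of Dehn filling.

- The two ends of the thickened torus are filled along a row and a column, respectively. These slopes have lengths that are fixed positive multiples of $M$ and $N$.
- Each ring is filled along the slope $\pm1/n$. The ring cusp lifts homeomorphically, so this length is independent of $M$ and $N$, and it tends to infinity with $n$.

Thus the shortest filling slope becomes arbitrarily long as $\min(M,N,n)\to\infty$. Apply (D) and Lemma 8. ∎

## 6. Proof of Theorem 1

By Lemma 6, choose an even $N\ge n_0$ with $\log\Lambda_N<2.4365\,N$. Fix $n\ge n_0$. For all sufficiently large $M$ coprime to $N$, Propositions 5 and 9 show that $K=K(M,N,n)$ is a hyperbolic knot with
$$\log\dim Kh(K)<2.437\,MN,\qquad \operatorname{vol}(K)>17.475\,MN.$$
Since $7.17\times2.437<17.474$, the theorem follows. ∎

Using the elementary estimate (1) instead of Lemma 6 gives the constant $6.81<17.475/\log13$. So the failure of the conjecture does not depend on the solution of the six-vertex model.

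## 7. Proof of Theorem 2

Here the reef tangles lie in a single cycle, and a simple recursion replaces Proposition 3. Let
$$B_{k,n}=\operatorname{Num}(\underbrace{R_n+\dots+R_n}_{k}+\sigma).$$
This is an arborescent knot, and $B_{0,n}$ is the unknot.

*The knot is ribbon.* The link $\operatorname{Num}(R)$ is the two-component unlink. Hence a band joining the two bottom ends of $R$ turns $R$ into $E$ together with a split unknot. So $k$ bands turn $B_{k,n}$ into the $(k+1)$-component unlink.

*Rank.* Put $r=\frac12\dim Kh$. This is the dimension of reduced homology over $\mathbb F$, and it is multiplicative under connected sum.

The complex $\operatorname{Den}(S)$ is
$$A^{\otimes2}\to A\to A\to A\to A\to A^{\otimes2}.$$
Its first map is multiplication, its last is comultiplication, and the middle maps vanish. So its homology has dimension $8$. Lemma 4 then gives $r(\operatorname{Den}(R_n))=1+4+4=9$.

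The complex in Lemma 4 has nine copies of $E$ and four of $I$. Replacing the first $R_n$ by $E$ gives $B_{k-1,n}$. Replacing it by $I$ gives the connected sum of $k-1$ copies of $\operatorname{Den}(R_n)$. Filtering by homological degree in this tangle, we obtain
$$r(B_{k,n})\le9\,r(B_{k-1,n})+4\cdot9^{k-1}.$$
Hence $r(B_{k,n})\le9^k(1+4k/9)$ for every $n$.

*Volume.* Let $\beta$ be a ring around the two closing arcs of a numerator closure, bounding a twice-punctured disc $D'$. The link $\operatorname{Num}(O)\cup\beta$ is the Borromean rings, of volume $2v_8$. By (A) and Lemma 7, the link $\operatorname{Num}(R^\circ)\cup\beta$ is hyperbolic with volume at least $4v_8$.

Take the $k$-fold cyclic cover of its complement dual to $D'$, and reglue one lift of $D'$ with a half-twist. This gives the complement of $\operatorname{Num}(R^\circ+\dots+R^\circ+\sigma)\cup\beta$. By (A) it has volume at least $4kv_8$.

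Use the lifts of fixed small horoball neighbourhoods of the ring and of $\beta$. The meridian of $\beta$ crosses all $k$ lifts of $D'$, so its length is at least a fixed positive multiple of $k$. Fill this meridian, and fill each of the other rings along $\pm1/n$. By (D), the knot $B_{k,n}$ is hyperbolic for large $k$ and $n$, and
$$\operatorname{vol}(B_{k,n})\ge(4v_8-o(1))\,k\qquad(k,n\to\infty).$$
Since $4v_8/\log9>6.669$, the theorem follows. ∎

**What is not settled.** Our diagrams are non-alternating, and these results do not decide the Vol-Det Conjecture for alternating links. They also do not decide whether $\operatorname{vol}(K)\le C\log\operatorname{rank}\widetilde{Kh}(K)$ holds for some universal constant $C$. Any such constant must exceed $7.17$.
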